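\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\CO{\mathbb{C}}
\newcommand\ZA{\mathbb{Z}}
\newcommand\E{\mathcal E}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Str{\operatorname{Str}}
\newcommand\Det{\operatorname{Det}}
\newcommand\im{\operatorname{im}}
\newcommand\arsinh{\operatorname{arsinh}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Twisted analytic torsion from one heat trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathai and Wu attached an analytic torsion to the de Rham complex of a flat
vector bundle twisted by a closed odd-degree form $H$.
They proved that it exists in every dimension and that, in odd dimensions,
it depends neither on the metrics nor on the representative of $[H]$.
We derive all of this from one identity for the variation of
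$\Tr(D^\dagger D\,e^{-t\Delta})$, where $D$ is the twisted differential.
The identity holds along any deformation of the flux and the metrics, even
when the cohomology jumps.
The proof needs only Hodge theory and the heat kernel of an operator of
Laplace type.
It uses no pseudodifferential operators, no residue traces and no perturbation
theory of eigenvalues.
We also give an elementary calculation of the determinants for a top-degree
flux.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\E$ be a flat vector bundle over a closed oriented manifold $X$ of
dimension $n$.
Ray and Singer \cite{RS} built an analytic torsion out of the zeta-functions
of the Laplacians on $\E$-valued forms, and the work of Cheeger \cite{Ch},
M\"uller \cite{Mu} and Bismut and Zhang \cite{BZ} related it to Reidemeister
torsion.
Adding a closed odd-degree form $H$ to the flat connection gives a new
differential $D=\nabla^\E+H\wedge\cdot\,$, which respects only the parity of
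forms.
Mathai and Wu \cite{MW} extended the torsion to this complex.
Their main result has three parts.
First, for every $n$, the zeta-functions of $D^\dagger D$ on even and on odd
forms continue meromorphically and are regular at $s=0$, so that the torsion
$\tau(X,\E,H)$ exists \cite[Theorem~2.2]{MW}.
Second, for odd $n$, it is independent of the metrics on $X$ and $\E$
\cite[Theorem~3.4]{MW}.
Third, for odd $n$, it is preserved by the isomorphism $e^B$ between the
complexes with fluxes $H$ and $H-dB$ \cite[Theorem~3.8]{MW}.

The difficulty is that $D^\dagger D$ is not elliptic and, without a
$\ZA$-grading, its zeta-function is no longer an alternating sum of those of
Laplacians.
In \cite{MW} it is written as $\Tr(P\Delta^{-s})$, where $P$ is the
pseudodifferential projection onto $\im D^\dagger$.
The continuation then comes from the calculus of Grubb and Seeley \cite{GS},
and the regularity at $0$ from Wodzicki's deep theorem that the
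non-commutative residue of a projection vanishes \cite{Wo}.
The metrics and the flux are varied in two separate calculations, each of
which differentiates $P$.

In this paper we obtain all three parts from the identity
$$
\partial_u\Tr(A\,e^{-t\Delta})
=\partial_t\big(t\,\Tr(\dot A\,e^{-t\Delta})\big),
\qquad A=D^\dagger D,\quad\dot A=\partial_uA.
$$
It is a short consequence of Duhamel's formula and $D^2=0$.
Since it contains no projection, it is unaffected by jumps in cohomology, and
we may apply it to the straight line $uH$, $0\le u\le1$.
The right-hand side is a derivative in $t$, so it has no $t^{-1}$ term.
Hence the residue at $s=0$ is the same as for $H=0$, where it is zero.
When only the scalar product varies, the supertrace of
$\dot A\,e^{-t\Delta}$ is itself a derivative in $t$, and two integrations by
parts give the invariance.

We fix notation and state the facts that we quote in \S\ref{sect:setup}.
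The identity and the existence of the torsion are proved in \S\ref{sect:zeta},
and the invariance in \S\ref{sect:inv}.
The main result does not depend on \S\ref{sect:top}, where we remove the other
use of pseudodifferential operators in \cite{MW}, namely the calculation
behind their Cheeger-M\"uller theorem for a top-degree flux.

Later treatments such as \cite{MW2,Su} also define the torsion by means of
Wodzicki's theorem.
The closest work to ours, and the simplest treatment that we know, is that of
Mickler \cite[\S2]{Mi2} on flat superconnections in odd dimensions.
Formula (\ref{mellin}) below appears there, with the observation that for odd
$n$ it gives regularity at $0$ by parity.
So does the reduction of gauge invariance to a change of scalar product, which
for a $2$-form $B$ goes back to \cite[\S3.3]{MW}.
The parity argument says nothing for even $n$, so the full result has
continued to rest on residue traces; the main new point here is that
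Lemma~\ref{lem:key} replaces them.
For odd $n$ the cancellation behind the invariance is that of Ray and Singer,
here as in \cite{MW,Mi2}, and what we save is the analysis around it.
The proof in \cite{Mi2} perturbs the non-zero eigenvalues, uses the smoothness
of the harmonic projection, differentiates the continued zeta-function in the
parameter, and quotes the heat expansion for non-scalar leading symbols
\cite{Gil}.
We need none of these steps.
Deforming the flux to reach a $\ZA$-graded complex is also the strategy of
Yuan \cite[\S2]{Yu} for the equivariant twisted Dolbeault complex, where it is
carried out with non-commutative residues of projections and a spectral cut.
Our identity is modeled on the variation formula for the eta function, by
which Atiyah, Patodi and Singer \cite{APS} showed that its residue at $0$ is a
homotopy invariant.

\section{Twisted de Rham complexes and their heat operators}
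\label{sect:setup}

This section recalls the definition of the torsion and the standard properties
of the heat kernel on which the proofs rest.

\subsection{Scalar products and the definition of the torsion}
\label{sect:def}
Throughout, $X$ is a closed oriented manifold of dimension $n$, $\E$ is a real
or complex vector bundle with a flat connection $\nabla$, and $H$ is a closed
real form of odd degree, not necessarily homogeneous.
Let $C^{\bar0}$ and $C^{\bar1}$ be the spaces of even and odd forms with
values in $\E$.
The operator $D=D^H=\nabla+H\wedge\cdot\,$ on $C=C^{\bar0}\oplus C^{\bar1}$ is
odd and satisfies $D^2=0$.
We write $H^{\bar k}(X,\E,H)$, $k=0,1$, for its cohomology.
For a real even form $B$, the bundle automorphism
$\varepsilon_B=e^B\wedge\cdot\,$ preserves parity and satisfies
$\varepsilon_BD^H=D^{H-dB}\varepsilon_B$.

A pair $g=(g_X,g_\E)$ of metrics on $X$ and $\E$ determines the usual $L^2$
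scalar product $(\cdot,\cdot)_g$ on $C$; the metric $g_\E$ need not be
parallel.
We call the scalar products
$$
(\omega,\omega')_{g,B}=(\varepsilon_B\omega,\varepsilon_B\omega')_g
$$
\emph{admissible}.
Any two are joined by a smooth path, obtained by interpolating $g_X$, $g_\E$
and $B$ linearly.
By construction,
\begin{equation}\label{isom}
\varepsilon_B\colon\big(C,D^H,(\cdot,\cdot)_{g,B}\big)\longrightarrow
\big(C,D^{H-dB},(\cdot,\cdot)_g\big)
\end{equation}
is an isometric isomorphism of complexes.

Fix an admissible scalar product, let $\delta=D^\dagger$ be the formal adjoint
of $D$, and put
$$
A=\delta D,\qquad\Delta=\delta D+D\delta.
$$
Then $\delta^2=0$, and $D$, $\delta$ and $A$ commute with $\Delta$.
The operator $\Delta$ is of Laplace type, that is, its leading symbol is the
scalar $|\xi|^2_{g_X}$.
For $B=0$ this holds because $H$ has order zero, and the general case follows
from (\ref{isom}).
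Hodge theory gives an orthogonal decomposition
$C=\ker\Delta\oplus\im D\oplus\im\delta$ and identifies $\ker\Delta$ with the
cohomology.
The operator $A$ vanishes on the first two summands and equals $\Delta$ on the
third.
Set
$$
\zeta_{\bar k}(s)=\sum\lambda^{-s},\qquad
\Det'A_{\bar k}=e^{-\zeta_{\bar k}'(0)},
$$
where $\lambda$ runs over the positive eigenvalues of $A$ on $C^{\bar k}$,
with multiplicity.
Theorem~\ref{thm:zeta} will show that $\zeta'_{\bar k}(0)$ exists.
Let $\eta_{\bar k}\in\det H^{\bar k}(X,\E,H)$ be the wedge product of an
orthonormal basis of harmonic forms.
The torsion is
\begin{equation}\label{tor}
\tau=\Big(\frac{\Det'A_{\bar0}}{\Det'A_{\bar1}}\Big)^{1/2}
\eta_{\bar0}\otimes\eta_{\bar1}^{-1}\in\det H^\bullet(X,\E,H).
\end{equation}
For $B=0$ it is the element $\tau(X,\E,H)$ of \cite{MW}.
As there, volume elements and torsions are taken up to a scalar of modulus
one.

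\subsection{Heat kernels of operators of Laplace type}\label{sect:heat}
Let $\Delta$ be an operator of Laplace type depending smoothly on
$u\in[0,1]$, and let a dot denote $\partial_u$.
We quote two facts from the construction of the heat kernel
\cite[Theorems~2.30 and~2.48, \S2.7]{BGV}.
First, the kernel of $e^{-t\Delta}$ is smooth in $(t,u,x,y)$ for $t>0$, and
Duhamel's formula holds:
\begin{equation}\label{duhamel}
\partial_ue^{-t\Delta}=-\int_0^te^{-(t-r)\Delta}\dot\Delta\,e^{-r\Delta}\,dr.
\end{equation}
Second, near the diagonal and as $t\downarrow0$, the kernel has an asymptotic
expansion $(4\pi t)^{-n/2}e^{-\rho(x,y)^2/4t}\sum_{l\ge0}t^l\Phi_l(x,y)$,
where $\rho$ is the distance and $\Phi_l$ is smooth in $(u,x,y)$.
The expansion may be differentiated in $x$ and is uniform in $u$.

Let $M$ be a differential operator of order at most $2$, smooth in $u$.
Since $\rho^2$ and its first derivatives vanish on the diagonal, applying $M$
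to the expansion and setting $y=x$ produces at most one factor $t^{-1}$.
Therefore
\begin{equation}\label{asymp}
\Tr(Me^{-t\Delta})\sim\sum_{l\ge0}a_l(u)\,t^{\,l-1-n/2},\qquad t\downarrow0,
\end{equation}
uniformly in $u$, with continuous coefficients $a_l$.
The integral of the left-hand side over $u$ thus has an expansion of the same
form.
All this applies equally to the trace $\Tr_{\bar k}$ over $C^{\bar k}$ and to
$\Str=\Tr_{\bar0}-\Tr_{\bar1}$.
We use freely that the trace of a product of differential operators and at
least one smoothing operator is cyclic.

\section{Zeta-functions of the partial Laplacians}\label{sect:zeta}

We now prove the identity and deduce that the torsion exists.
In this section $n$ is arbitrary.

\subsection{Variation of the heat trace}
Let $H$, $g$ and $B$ depend smoothly on $u\in[0,1]$.
The form $H$ is closed for each $u$, but its cohomology class may vary.

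\begin{lemma}\label{lem:key}
For $k=0,1$ and $t>0$,
\begin{equation}\label{key}
\partial_u\Tr_{\bar k}(A\,e^{-t\Delta})
=\partial_t\big(t\,\Tr_{\bar k}(\dot A\,e^{-t\Delta})\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\langle M\rangle=\Tr_{\bar k}(Me^{-t\Delta})$.
Since $A$ commutes with the heat operator, (\ref{duhamel}) shows that the
left-hand side is $\langle\dot A\rangle-t\langle A\dot\Delta\rangle$.
The right-hand side is $\langle\dot A\rangle-t\langle\dot A\Delta\rangle$.
From $\Delta=A+D\delta$ and $D^2=0$ we get
$$
A\dot\Delta=A\dot A+\delta D\dot D\delta,\qquad
\dot A\Delta=\dot AA+\delta\dot DD\delta.
$$
By cyclicity $\langle A\dot A\rangle=\langle\dot AA\rangle$.
For any even differential operator $M$, cyclicity also gives
$\langle\delta M\delta\rangle=\Tr_{\overline{k+1}}(M\delta^2e^{-t\Delta})=0$.
Hence $\langle A\dot\Delta\rangle=\langle\dot A\Delta\rangle$.
\end{proof}

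\subsection{Regularity at the origin}
We shall use a remark from calculus.
If a function of $t$ and its derivative both have asymptotic expansions in
powers of $t$ as $t\downarrow0$, then the derivative has no $t^{-1}$ term,
because such a term would integrate to a logarithm.

\begin{theorem}[existence of the torsion]\label{thm:zeta}
For $k=0,1$, the series $\zeta_{\bar k}(s)$ converges absolutely for
$\Re(s)>n/2$.
It continues meromorphically to $\CO$, with at most simple poles, all lying in
$\{n/2-l:l=0,1,2,\dots\}$, and it is holomorphic at $s=0$.
\end{theorem}

\begin{proof}
The function $\Tr_{\bar k}(A\,e^{-t\Delta})=\sum\lambda e^{-t\lambda}$ decays
exponentially as $t\to\infty$ and has an expansion (\ref{asymp}).
Integrating term by term gives, for $\Re(s)>n/2$, the absolute convergence and
the formula
\begin{equation}\label{mellin}
\Gamma(s+1)\,\zeta_{\bar k}(s)
=\int_0^\infty t^s\,\Tr_{\bar k}(A\,e^{-t\Delta})\,dt.
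\end{equation}
The term $a_lt^{\,l-1-n/2}$ contributes $a_l/(s+l-n/2)$ to the integral over
$[0,1]$.
This gives the continuation and the poles, and shows that the residue at $s=0$
is the coefficient of $t^{-1}$ in $\Tr_{\bar k}(A\,e^{-t\Delta})$.
It remains to prove that this coefficient is zero.

Apply Lemma~\ref{lem:key} to the family $(uH,g,uB)$ and integrate over $u$:
$$
\Big[\Tr_{\bar k}(A\,e^{-t\Delta})\Big]_{u=0}^{u=1}
=\frac{d}{dt}\Big(t\int_0^1\Tr_{\bar k}(\dot A\,e^{-t\Delta})\,du\Big).
$$
By (\ref{asymp}) and the remark, this has no $t^{-1}$ term.
So we may assume that $H=0$ and $B=0$.
Then $A$ and $\Delta$ preserve the degree of forms.
Let $f_i(t)$ be the trace of $A\,e^{-t\Delta}$ on $\Omega^i(X,\E)$, with
$f_{-1}=0$.
By cyclicity, the trace of $D\delta\,e^{-t\Delta}$ on $\Omega^i(X,\E)$ is
$f_{i-1}(t)$, so that
$$
f_i(t)+f_{i-1}(t)=-\frac{d}{dt}\Tr\big(e^{-t\Delta}|_{\Omega^i(X,\E)}\big).
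$$
By the remark and induction on $i$, no $f_i$ has a $t^{-1}$ term.
Summing over the $i$ of parity $k$ finishes the proof.
\end{proof}

The statement in \cite{MW} allows double poles at the negative integers.
By (\ref{mellin}) there are no poles at these points, since $1/\Gamma(s+1)$
vanishes there.

\section{Twisted analytic torsion under a change of scalar product}
\label{sect:inv}

In this section $n$ is odd and $D$ is fixed.
We compare each of the two factors in (\ref{tor}) at the ends of a smooth path
$(\cdot,\cdot)_u$, $u\in[0,1]$, of admissible scalar products.

\subsection{Variation of the determinants and of the volume elements}
We have $(\cdot,\cdot)_u=(S_u\,\cdot,\cdot)_0$ for a smooth family of even
bundle automorphisms $S_u$, and $\delta_u=S_u^{-1}\delta_0S_u$.
With $\alpha=S^{-1}\dot S$, it follows that
\begin{equation}\label{alpha}
\partial_u(\omega,\omega')_u=(\alpha\omega,\omega')_u,\qquad
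\dot\delta=\delta\alpha-\alpha\delta.
\end{equation}
Let $Q$ be the orthogonal projection onto $\ker\Delta$ and put
$$
K(t)=\int_0^1\Str(\alpha\,e^{-t\Delta})\,du,\qquad
q=\int_0^1\Str(\alpha Q)\,du.
$$
For $t\ge1$ the first integrand is bounded by
$\sup_u\|\alpha\|\Tr e^{-\Delta}$, and it tends to the second as $t\to\infty$.
By dominated convergence, $q$ is well defined and $K(t)\to q$.

\begin{lemma}\label{lem:det}
From $u=0$ to $u=1$, the ratio $\Det'A_{\bar0}/\Det'A_{\bar1}$ is multiplied
by $e^{q}$.
\end{lemma}

\begin{proof}
By (\ref{alpha}), $\dot A=\delta\alpha D-\alpha\delta D$.
Moving the odd operator $\delta$ around the supertrace changes the sign, so
$$
\Str(\dot A\,e^{-t\Delta})=-\Str(\alpha\Delta\,e^{-t\Delta})
=\partial_t\Str(\alpha\,e^{-t\Delta}).
$$
Lemma~\ref{lem:key}, integrated over $u$, therefore reads
\begin{equation}\label{second}
\Big[\Str(A\,e^{-t\Delta})\Big]_{u=0}^{u=1}=\big(tK'(t)\big)'.
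\end{equation}
The left-hand side decays exponentially as $t\to\infty$.
So $tK'(t)$ tends to a limit exponentially fast, and the limit is zero because
$K$ stays bounded.
Thus $K'$ and $K-q$ decay exponentially.
As $t\downarrow0$, both are $O(t^{-1-n/2})$ by (\ref{asymp}).

Let $z(s)=[\zeta_{\bar0}(s)-\zeta_{\bar1}(s)]_{u=0}^{u=1}$.
For large $\Re(s)$, we insert (\ref{second}) in (\ref{mellin}) and integrate
by parts twice:
$$
\Gamma(s+1)\,z(s)=s^2\int_0^\infty t^{s-1}\big(K(t)-q\big)\,dt.
$$
Since $n$ is odd, the expansion (\ref{asymp}) of $K$ has no constant term.
The continuation of the integral is therefore $-q/s$ plus a function
holomorphic at $0$.
Hence $z'(0)=-q$, which is the assertion.
\end{proof}

\begin{lemma}\label{lem:vol}
From $u=0$ to $u=1$, the element $\eta_{\bar0}\otimes\eta_{\bar1}^{-1}$ is
multiplied by $e^{-q/2}$.
\end{lemma}

\begin{proof}
Let $\omega_u$ and $\omega'_u$ be the harmonic representatives at $u$ of two
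fixed cohomology classes, and let $\xi=\omega_u-\omega_v$.
Harmonic forms are orthogonal to $\im D$, which contains $\xi$ and
$\omega'_u-\omega'_v$.
Therefore
\begin{align*}
(\xi,\xi)_u&=(\xi,\omega_v)_v-(\xi,\omega_v)_u,\\
(\omega_u,\omega'_u)_u-(\omega_v,\omega'_v)_v
&=(\omega_u,\omega'_v)_u-(\omega_u,\omega'_v)_v.
\end{align*}
The first line gives $\|\xi\|=O(|u-v|)\,\|\omega_v\|$, so $\omega_u$ is
continuous in $L^2$.
Dividing the second by $u-v$, we see that $(\omega_u,\omega'_u)_u$ has the
continuous derivative $(\alpha\omega_u,\omega'_u)_u$.

Now fix a basis $c_1,\dots,c_b$ of $H^{\bar k}(X,\E,H)$ and let $G$ be the
Gram matrix of its harmonic representatives.
Then $\eta_{\bar k}=(\det G)^{-1/2}\,c_1\wedge\cdots\wedge c_b$, and by the
above
$$
\partial_u\log\det G=\Tr(G^{-1}\dot G)=\Tr_{\bar k}(\alpha Q).
$$
Integrate over $u$ and take the alternating sum over $k$.
\end{proof}

\subsection{Independence of the metrics and of the flux representative}
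The factors in Lemmas~\ref{lem:det} and~\ref{lem:vol} cancel in (\ref{tor}).
So all admissible scalar products give the same torsion, and both invariance
statements are special cases of this.

\begin{theorem}[invariance of the torsion]\label{thm:inv}
Suppose that $X$ is closed, oriented and odd-dimensional.
For every flat vector bundle $\E$ and every closed odd-degree form $H$, the
torsion $\tau(X,\E,H)$ is the same for all metrics $g_X$ and $g_\E$.
Moreover, for every even form $B$,
$$
\tau(X,\E,H-dB)=(\det\varepsilon_B)\big(\tau(X,\E,H)\big).
$$
\end{theorem}

\begin{proof}
The scalar products $(\cdot,\cdot)_g$ are admissible, which gives the first
statement.
For the second, compute $\tau(X,\E,H)$ with $(\cdot,\cdot)_{g,B}$.
The isometry (\ref{isom}) preserves the spectrum of $A$ in each parity and the
unit volume elements.
It therefore carries this torsion to $\tau(X,\E,H-dB)$, computed with
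$(\cdot,\cdot)_g$.
\end{proof}

\section{Calculation of the determinants for a top-degree flux}
\label{sect:top}

The analytic step in the Cheeger-M\"uller theorem of \cite[Theorem~5.4]{MW} is
the following formula \cite[Lemma~5.2]{MW}.
It is proved there with the multiplicative determinant of Kontsevich and
Vishik \cite{KV}, and in \cite{Mi1}, for trivial $\E$, by an adiabatic limit.
The $2\times2$ blocks below are taken from a heuristic remark in
\cite[\S5.1]{MW}; we add the estimate that turns the remark into a proof.

\begin{proposition}\label{prop:top}
Let $n>1$ be odd, let $g_\E$ be parallel, and use the scalar product
$(\cdot,\cdot)_g$.
Let $H=h\nu$, where $\nu$ is the volume form and $h\ne0$ is a constant, and put
$b_0=\dim H^0(X,\E)$.
Then, with the flux shown as a superscript,
$$
\Det'A^H_{\bar0}=|h|^{2b_0}\,\Det'A^0_{\bar0},\qquad
\Det'A^H_{\bar1}=\Det'A^0_{\bar1}.
$$
\end{proposition}

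\begin{proof}
The second equality holds because $H$ annihilates odd forms.
Let $\Delta_0=\nabla^\dagger\nabla$ on $\Omega^0(X,\E)$, and let $\phi$ run
over an orthonormal basis with $\Delta_0\phi=\lambda\phi$.
Since $g_\E$ is parallel, $\nabla\nabla^\dagger(\phi\nu)=\lambda\phi\nu$.
If $\lambda=0$, then $A^H\phi=h^2\phi$.
If $\lambda>0$, then $\phi$ and $\lambda^{-1/2}\nabla^\dagger(\phi\nu)$ are
orthonormal, and $A^H$ acts on their span by
$$
\begin{pmatrix}\lambda+h^2&h\sqrt\lambda\\ h\sqrt\lambda&\lambda\end{pmatrix}.
$$
This matrix has determinant $\lambda^2$ and trace $2\lambda+h^2$, so its
eigenvalues are $\lambda e^{\pm x}$ with $x=2\arsinh(h\lambda^{-1/2}/2)$.
The even forms orthogonal to all these vectors are the sums of forms of degrees
strictly between $0$ and $n-1$ and of closed $(n-1)$-forms.
On them $A^H=A^0$.
Hence, for large $\Re(s)$,
\begin{equation}\label{top}
\zeta^H_{\bar0}(s)-\zeta^0_{\bar0}(s)
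=b_0|h|^{-2s}+s^2\sum_{\lambda>0}\lambda^{-s}\,\psi(s,\lambda^{-1/2}),
\end{equation}
where $\psi(s,y)=2s^{-2}\big(\cosh(2s\arsinh(hy/2))-1\big)$.

The function $\psi$ is entire in $s$, is smooth and even in $y$, and vanishes
at $y=0$.
By Taylor's formula, $\psi(s,y)=\sum_{j=1}^nc_j(s)\,y^{2j}+O(y^{2n+2})$ with
$c_j$ entire, uniformly for bounded $s$ and $y$.
The sum in (\ref{top}) is thus $\sum_{j=1}^nc_j(s)\,\zeta(s+j,\Delta_0)$ plus
a series that is holomorphic for $\Re(s)>-1$.
As in Theorem~\ref{thm:zeta}, the poles of
$\zeta(s,\Delta_0)=\sum_{\lambda>0}\lambda^{-s}$ lie in $n/2+\ZA$, so none is
an integer.
The last term of (\ref{top}) is therefore $O(s^2)$, and the derivative of
(\ref{top}) at $s=0$ is $-2b_0\log|h|$.
\end{proof}

\end{document}
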